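\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Brendle--Wang theorem]{A short proof of the Brendle--Wang theorem\\ on the Gibbons--Penrose inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brendle and Wang proved a Gibbons--Penrose inequality for four classes of surfaces in Schwarzschild spacetime by reducing it to the Minkowski inequality of Brendle, Hung and Wang. We give a short proof of both the reduction and that inequality. We run inverse mean curvature flow while the cosmological constant of the ambient metric decays like $e^{-3t/2}$. At this rate monotonicity follows by completing a square, and the rescaled surfaces become round Euclidean spheres. No Heintze--Karcher inequality, Sobolev inequality or curvature asymptotics are needed.
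\end{abstract}

\maketitle

\section{Introduction}

The Schwarzschild metric of mass $m\ge0$ is
\[
\mathbf g=-V^2d\tau^2+V^{-2}dr^2+r^2\sigma,\qquad V=\sqrt{1-2m/r},\quad r>2m,
\]
where $\sigma$ is the metric of the unit sphere $S^2$. Let $\Sigma$ be a smooth closed connected embedded orientable spacelike surface with mean curvature vector $\vec H$. Take an orthonormal normal frame with $e_0$ future timelike and $\nu$ outward. The dual mean curvature vector
\[
\vec J=\ip{\vec H}{e_0}\,\nu-\ip{\vec H}{\nu}\,e_0
\]
does not depend on the choice of this frame. A surface in a spherically symmetric slice is \emph{star-shaped} if it is a smooth radial graph $r=r(x)$, $x\in S^2$. It is \emph{mean convex} if its mean curvature in the slice satisfies $H\ge0$.

\begin{theorem}[Brendle--Wang \cite{BW}]\label{main}
The inequality
\begin{equation}\label{GP}
-\int_\Sigma\ip{\vec J}{\partial_\tau}\,d\mu+16\pi m\ge\sqrt{16\pi|\Sigma|}
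\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item $\Sigma$ is mean convex and star-shaped in a totally geodesic time slice.
\item $\Sigma$ is mean convex and star-shaped in a totally umbilical, spherically symmetric spacelike hypersurface.
\item $\Sigma$ lies in an outward directed null hypersurface emanating from a sphere of symmetry.
\item $\Sigma$ lies in a convex static timelike hypersurface $\mathbb R\times\hat\Sigma$. This means that the metric $\hat g$, second fundamental form $\hat A$ and outward normal $\nu$ of $\hat\Sigma\subset\{\tau=0\}$ satisfy $\hat A\ge V^{-1}\nu(V)\,\hat g>0$.
\end{enumerate}
\end{theorem}

The substance of Theorem \ref{main} is a Riemannian inequality. For $k\ge0$ consider
\begin{equation}\label{metric}
g=f^{-2}dr^2+r^2\sigma,\qquad f=\sqrt{1-2m/r+kr^2},
\end{equation}
on the region where $f>0$. This is the anti-de Sitter--Schwarzschild metric with cosmological constant $-3k$.

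\begin{theorem}[Brendle--Hung--Wang \cite{BHW}]\label{mink}
Every mean convex radial graph in the metric \eqref{metric} satisfies
\[
E:=\int_\Sigma fH\,d\mu-2k\int_{S^2}r^3+16\pi m\ \ge\ \sqrt{16\pi|\Sigma|}.
\]
\end{theorem}

\subsection*{Previous proofs}
Brendle and Wang quote Theorem \ref{mink} and deduce all four cases from it. Its proof in \cite{BHW} uses inverse mean curvature flow with $k>0$ fixed. Besides long-time existence of the flow, it requires:
\begin{enumerate}
\item[(a)] Brendle's Heintze--Karcher inequality \cite{Br}, to obtain monotonicity;
\item[(b)] decay estimates for the second fundamental form, to expand $E$ at infinity;
\item[(c)] Beckner's Sobolev inequality \cite{Be}, to bound the limit, because the surfaces need not become round.
\end{enumerate}
This is the simplest route to the whole of Theorem \ref{main} that I know of in the literature.

Special cases and related inequalities have other proofs. For $k=0$ the flow does become round; see Guan--Li \cite{GL} for $m=0$ and Li--Wei \cite{LW} for $m>0$. Pan and Yang \cite{PY} treat weakly mean convex graphs in more general warped products. Scheuer and Xia \cite{SX} obtain a different inequality in the metric \eqref{metric} from a constrained flow. Recently Wan and Wang \cite{WW} proved \eqref{GP} for past null convex surfaces in Minkowski spacetime, and Li and Li \cite{LL} proved it for all mean convex surfaces in $\mathbb R^3$. These last two proofs use no flow, but they concern only $m=0$.

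\subsection*{What is new}
We give a proof of Theorems \ref{main} and \ref{mink} that dispenses with (a), (b) and (c). The idea is to let $k$ decay during the flow:
\[
k(t)=k_0\,e^{-3t/2}.
\]
This has two effects. First, the variation of $k$ turns the term that required (a) into a pointwise square (Lemma \ref{mono}). Second, $r$ grows like $e^{t/2}$, so $kr^2\to0$ and the limit is a Euclidean sphere. Convergence in $C^1$ is then enough to finish, by Lemma \ref{parts}(i).

Apart from standard formulas of submanifold geometry, we quote only general PDE theory: short-time existence, Schauder estimates, and the two interior estimates stated in Section \ref{sec:flow}.

Several parts of the argument are borrowed. The variation of $E$ at fixed $k$ is computed as in \cite{BHW}. The maximum principle arguments follow the pattern of Gerhardt \cite{Ge} and Urbas \cite{Ur}. For $m=0$ our flow is, after rescaling, the flow of \cite{SX} with a different coefficient in its lower-order term. Section \ref{sec:cases} is the reduction of \cite{BW} with shorter computations.

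\section{Radial graphs}

The symbols $\nabla$ and $\dv$, and integrals without a domain, refer to $(S^2,\sigma)$. Introduce a coordinate $\varphi$ by $d\varphi=dr/(rf)$. Then
\[
g=r^2(d\varphi^2+\sigma),\qquad r_\varphi=rf,\qquad f_\varphi=m/r+kr^2\ge0.
\]
On a radial graph we regard $r,\varphi,f$ as functions on $S^2$, and put
\[
W=\sqrt{1+|\nabla\varphi|^2},\qquad X=\nabla\varphi/W,\qquad \eta=rH.
\]
In the product metric $d\varphi^2+\sigma$ the graph has mean curvature $-\dv X$. Write $e_r=f\partial_r$ for the unit radial vector. The conformal change to $g$ gives
\begin{equation}\label{graph}
d\mu=r^2W\,d\sigma,\qquad \ip{\nu}{e_r}=\frac1W,\qquad \eta=\frac{2f}W-\dv X.
\end{equation}
Since $2m-kr^3=r(1-f^2)$, it follows that
\begin{equation}\label{E}
E=\int\big(2r+rfW\eta-2rf^2\big)=\int\big(2r-rfW\dv X\big).
\end{equation}

\begin{lemma}\label{parts}
\textup{(i)} If $H\ge0$, then $E\ge2\int r$.

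\textup{(ii)} If $k$ varies while $m$ and the function $r(x)$ are fixed, then
\[
\partial_k|\Sigma|\le0,\qquad \partial_kE=\int r^3\Big(\frac{\eta}{fW}-2\Big).
\]
\end{lemma}

\begin{proof}
(i) Use $W\ge1$, integrate by parts, and use $(rf)_\varphi\ge rf^2$:
\[
\int rfW\eta\ge\int rf\eta
=\int\frac{2rf^2+(rf)_\varphi|\nabla\varphi|^2}{W}
\ge\int rf^2\,\frac{1+W^2}{W}\ge\int2rf^2.
\]
Now apply \eqref{E}.

(ii) The function $W^2=1+|\nabla r|^2/(rf)^2$ is nonincreasing in $k$, hence so is the area. Put
\[
w=rfW=\sqrt{r^2f^2+|\nabla r|^2},\qquad h=r^2/w.
\]
Then $X=\nabla r/w$, so \eqref{E} becomes $E=\int\big(2r+\ip{\nabla r}{\nabla\log w}\big)$. Since $\partial_k\log w=h^2/2$,
\[
\partial_kE=\int\ip{h\nabla r}{\nabla h}=-\int h\dv(r^2X).
\]
Finally $h=r/(fW)$, and \eqref{graph} gives
\[
\dv(r^2X)=r^2\big(\dv X+2f|\nabla\varphi|^2/W\big)=r^2(2fW-\eta).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{mink}}

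Start from a radial graph with $H>0$ in the metric \eqref{metric} with $k=k_0$. Keep $m$ fixed, and evolve the graph and the metric by
\begin{equation}\label{flow}
\partial_t\log r=z:=\frac{fW}{\eta},\qquad k=k_0e^{-3t/2}.
\end{equation}
All quantities at time $t$ are computed with the current value of $k$. By \eqref{graph}, the graph $\Sigma_t$ moves with normal speed $1/H$.

\begin{proposition}\label{exist}
The flow \eqref{flow} has a smooth solution with $H>0$ for all $t\ge0$. As $t\to\infty$, we have $\max W\to1$ and $\max r/\min r\to1$.
\end{proposition}

We prove this in the next section. The next lemma is the main point of the paper. Write $A$ for the second fundamental form and $A^\circ$ for its trace-free part.

\begin{lemma}\label{mono}
Along \eqref{flow} we have $\frac{d}{dt}|\Sigma_t|\ge|\Sigma_t|$ and
\[
\frac{dE}{dt}=\frac E2-\int_{\Sigma_t}\frac{f|A^\circ|^2}{H}\,d\mu-\frac{3k}2\int r^3\,\frac{(2z-1)^2}{z}\ \le\ \frac E2.
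\]
\end{lemma}

\begin{proof}
By the chain rule, we may add the contributions of the motion of the graph and of the change in $k$.

First freeze $k$. In the metric $g$, the tensor $f^{-1}\operatorname{Hess}f$ has radial eigenvalue $k-2m/r^3$ and double tangential eigenvalue $k+m/r^3$. The corresponding eigenvalues of $\Ric$ are smaller by $3k$. This gives the static equation $f\Ric=\operatorname{Hess}f-(\Delta_gf)g$, and hence
\begin{equation}\label{static}
\Delta_\Sigma f+f\Ric(\nu,\nu)=-H\,\nu(f).
\end{equation}
Under normal speed $1/H$, the variation of $d\mu$ is $d\mu$, and the variation of $H$ is $-\Delta_\Sigma H^{-1}-(|A|^2+\Ric(\nu,\nu))/H$. Integrating by parts and using \eqref{static}, we find that the variation of $\int_\Sigma fH\,d\mu$ is
\[
\int_\Sigma\Big(2\nu(f)+fH-\frac{f|A|^2}H\Big)d\mu
=\int_\Sigma\Big(2\nu(f)+\frac{fH}2-\frac{f|A^\circ|^2}H\Big)d\mu.
\]
By \eqref{graph}, $\nu(f)\,d\mu=(m+kr^3)\,d\sigma$. Also, the variation of $\int r^3$ is $3\int r^3z$. So the motion of the graph contributes to $dE/dt$ the amount
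\begin{equation}\label{frozen}
\frac E2-\int_\Sigma\frac{f|A^\circ|^2}H\,d\mu+3k\int r^3(1-2z).
\end{equation}

By Lemma \ref{parts}(ii), the change $k'=-\frac32k$ contributes a nonnegative amount to the derivative of the area, and $-\frac32k\int r^3(1/z-2)$ to $dE/dt$. It remains to observe that
\[
3(1-2z)-\frac32\Big(\frac1z-2\Big)=-\frac32\,\frac{(2z-1)^2}{z}.\qedhere
\]
\end{proof}

For comparison, the statement $\int r^3(1-2z)\le0$, which is needed in \eqref{frozen} when $k$ is fixed, is exactly the Heintze--Karcher inequality.

\begin{proof}[Proof of Theorem \ref{mink}]
Suppose $H>0$. Along the flow $E>0$ by Lemma \ref{parts}(i), so $E/\sqrt{|\Sigma_t|}$ is nonincreasing by Lemma \ref{mono}. Therefore
\[
\frac{E(0)}{\sqrt{|\Sigma_0|}}\ge\frac{E(t)}{\sqrt{|\Sigma_t|}}
\ge\frac{2\int r}{\big(\int r^2W\big)^{1/2}}
\ge\frac{\sqrt{16\pi}}{\sqrt{\max W}}\,\frac{\min r}{\max r}.
\]
By Proposition \ref{exist}, the right side tends to $\sqrt{16\pi}$.

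If only $H\ge0$, we perturb so that $\nabla\varphi$ is unchanged and $f$ increases strictly. By \eqref{graph}, this makes $H>0$. When $(m,k)\ne(0,0)$, replace the graph of $\varphi$ by that of $\varphi+\varepsilon$. When $m=k=0$, take the graph of $r/(1-\varepsilon r^2/4)$ in the metric with $k=\varepsilon$. In both cases let $\varepsilon\downarrow0$.
\end{proof}

\section{Proof of Proposition \ref{exist}}\label{sec:flow}

Equation \eqref{flow} is a scalar parabolic equation for $r$. It has a smooth solution with $f>0$ and $\eta>0$ on a maximal interval $[0,T)$. Below, $C$ denotes positive constants independent of $t$ and $T$. A subscript $t$ denotes the total time derivative at a fixed point of $S^2$.

Put $s=e^{-t/2}$. Since $s$ is integrable on $[0,\infty)$, a function that satisfies $u_t\le Cs(1+u)$ at its spatial maxima, whenever these are large, is bounded above uniformly in time.

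\subsection*{Step 1: the radius}
At a spatial maximum of $r$ we have $W=1$ and $\eta\ge2f$, so $z\le\frac12$. Likewise $z\ge\frac12$ at a minimum. Hence $y=sr$ stays in the initial range $[r_-,r_+]$ of $r$. In terms of $y$ and $s$,
\[
f^2=1+s\,(k_0y^2-2m/y).
\]
This is affine in $s$ and positive at $s=0$ and $s=1$. So $f$ is smooth and positive on the compact rectangle $[r_-,r_+]\times[0,1]$.

Fix the additive constant in $\varphi$ by setting $\varphi=\Phi(y,s)=\int_{r_-}^y\frac{d\xi}{\xi f(\xi,s)}$. Since $y_t=y(z-\frac12)$, the flow becomes
\begin{equation}\label{pde}
\varphi_t=\frac W\eta-\beta,\qquad \beta=\frac1{2f}+\frac s2\,\partial_s\Phi.
\end{equation}
Both $f$ and $\beta$ are smooth on the rectangle and constant on its side $s=0$. As $\partial_\varphi=yf\partial_y$, it follows that
\begin{equation}\label{small}
|\beta_\varphi|+|\beta_{\varphi\varphi}|\le Cs,\qquad |f_t|+|\beta_t|\le Cs(1+z).
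\end{equation}

\subsection*{Step 2: differentiating the formula for $\eta$}
Let $a=W^{-1}(\mathrm{Id}-X\otimes X)$ be the derivative of $X$ with respect to $\nabla\varphi$. Its eigenvalues are $W^{-1}$ and $W^{-3}$. Define the elliptic operator
\[
\cL u=\dv(a\nabla u)+2fW^{-2}\ip{X}{\nabla u}.
\]
Differentiating \eqref{graph} in time gives
\begin{equation}\label{time}
\eta_t=2f_t/W-\cL\varphi_t.
\end{equation}
In space, we have $\nabla X=a\nabla^2\varphi$ and $\nabla_XX=a\nabla W$. The Ricci identity on $S^2$ reads
\[
\dv(\nabla_XX)=\ip{X}{\nabla\dv X}+\tr\big((\nabla X)^2\big)+|X|^2.
\]
Substituting $\dv X=2f/W-\eta$ gives
\begin{equation}\label{space}
\begin{split}
\cL W+\ip{X}{\nabla\eta}&=\tr\big((a\nabla^2\varphi)^2\big)+(1+2f_\varphi)|X|^2\\
&\ge W^{-6}|\nabla^2\varphi|^2+|X|^2.
\end{split}
\end{equation}

\subsection*{Step 3: the maximum principle}
\emph{At a maximum of $|\nabla\varphi|^2$} we have $\nabla W=0$ and $\cL W\le0$. So $\ip{X}{\nabla\eta}\ge|X|^2$ by \eqref{space}, and \eqref{pde} gives
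\begin{equation}\label{grad}
\partial_t|\nabla\varphi|^2=-\frac{2W^2}{\eta^2}\ip{X}{\nabla\eta}-2\beta_\varphi|\nabla\varphi|^2
\le\Big(Cs-\frac2{\eta^2}\Big)|\nabla\varphi|^2.
\end{equation}
Hence $W\le C$.

\emph{At a maximum of $\varphi_t$} we have $W_t=0$ and $\cL\varphi_t\le0$. So \eqref{pde} and \eqref{time} give
\[
\varphi_{tt}\le-2f_t/\eta^2-\beta_t.
\]
If the maximum is large, then $z=f(\varphi_t+\beta)\ge\frac34$ there, and so
\[
ff_t=(m/r+kr^2)z-\tfrac34kr^2\ge0.
\]
Thus $\varphi_{tt}\le Cs(1+\varphi_t)$ by \eqref{small}. Hence $\varphi_t\le C$. By \eqref{pde} this yields $|\varphi_t|\le C$, $z\le C$ and $\eta\ge1/C$.

\emph{At a maximum of $\eta$} we have $\nabla\eta=0$ and $\cL(1/\eta)\ge0$. So \eqref{space} gives
\[
\cL(W/\eta)\ge\eta^{-1}\cL W\ge|\nabla^2\varphi|^2/(C\eta).
\]
Also $|\cL\beta|+|f_t|\le Cs(1+|\nabla^2\varphi|)$, by \eqref{small} and the bounds on $W$ and $z$. Therefore \eqref{time} gives
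\[
\eta_t\le Cs(1+|\nabla^2\varphi|)-\frac{|\nabla^2\varphi|^2}{C\eta}\le Cs(1+\eta).
\]
Hence $\eta\le C$. Returning to \eqref{grad}, we obtain
\begin{equation}\label{decay}
|\nabla\varphi|\le Ce^{-t/C}.
\end{equation}

\subsection*{Step 4: continuation}
The equation is now uniformly parabolic, and two standard interior estimates apply.

\begin{enumerate}
\item[(R1)] \cite[Theorem 12.4]{GT}. Let $u$ be a $C^2$ function on a planar disc, and let $(a^{ij})$ have eigenvalues between two positive constants. Then bounds for $u$ and $a^{ij}\partial_{ij}u$ give an interior $C^{1,\alpha}$ bound for some $\alpha>0$.
\item[(R2)] The Evans--Krylov estimate with H\"older coefficients \cite{Kr,Wa}. Let $u$ be a bounded smooth solution of $u_t=G(x,t,D^2u)$ in a parabolic cylinder. Suppose that $G(x,t,M)$ is convex and uniformly elliptic in $M$, and that $\|G(\cdot,\cdot,M)\|_{C^\alpha}\le C(1+|M|)$. Then $u_t$ and $D^2u$ satisfy a H\"older bound away from the parabolic boundary, depending only on these data.
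\end{enumerate}

In local coordinates $\eta=b-a^{ij}\partial_{ij}\varphi$, where $b$ and $a^{ij}$ are smooth functions of $(x,s,\varphi,\nabla\varphi)$. By Step 3 and (R1), $\varphi(\cdot,t)$ is bounded in $C^{1,\alpha}$. Since $|\varphi_t|\le C$, interpolation gives a H\"older bound for $\nabla\varphi$ in $(x,t)$. So $W,b,a^{ij},\beta$ are uniformly H\"older as functions of $(x,t)$.

Let $\chi(\xi)=1/\xi$ on an interval $[1/C,C]$ containing the values of $\eta$, and extend $\chi$ to $\mathbb R$ by its tangent lines at the endpoints. Then $\chi$ is convex, with slope between two negative constants. Hence (R2) applies to \eqref{pde}, with
\[
G(x,t,M)=W\chi(b-a^{ij}M_{ij})-\beta.
\]
Schauder estimates then bound all derivatives of $\varphi$. If $T$ were finite, the solution would extend smoothly to time $T$ with $f,\eta>0$, and hence beyond $T$. So $T=\infty$.

Finally, \eqref{decay} and $\nabla\log r=f\nabla\varphi$ give $\max W\to1$ and $\max r/\min r\to1$. \qed

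\section{Proof of Theorem \ref{main}}\label{sec:cases}

\subsection*{Cases (1) and (2)}
Let $M$ be a spherically symmetric spacelike hypersurface, with future unit normal $e_0$ and outward unit radial vector $e_r$. Define a function $\lambda$ on $M$ by $e_0(r)=\lambda r$. Since $e_r(r)^2-e_0(r)^2=V^2$, we have
\[
e_r(r)=f:=\sqrt{V^2+\lambda^2r^2},
\]
so $M$ has the metric $f^{-2}dr^2+r^2\sigma$. Moreover,
\begin{equation}\label{killing}
\partial_\tau=fe_0-\lambda r\,e_r,
\end{equation}
because both sides are future directed, are orthogonal to the spheres, annihilate $r$, and have squared length $-V^2$.

The second fundamental form $p=\ip{De_0}{\cdot\,}$ of $M$ has eigenvalue $\lambda$ along the spheres. Killing's equation $\ip{D_{e_r}\partial_\tau}{e_r}=0$ and \eqref{killing} give $p(e_r,e_r)=d(\lambda r)/dr$. So $M$ is umbilical exactly when $\lambda$ is constant. Its metric is then \eqref{metric} with $k=\lambda^2$. Time slices are the case $\lambda=0$.

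For a radial graph in such a slice, $\vec H=-H\nu+2\lambda e_0$, so $\vec J=He_0-2\lambda\nu$. By \eqref{killing} and \eqref{graph},
\[
-\ip{\vec J}{\partial_\tau}\,d\mu=\big(fH-2\lambda^2r\ip{\nu}{e_r}\big)\,d\mu=fH\,d\mu-2kr^3\,d\sigma.
\]
Thus the left side of \eqref{GP} equals $E$, and Theorem \ref{mink} applies. By analyticity, these formulas also hold on the continuation of the slice through $r=2m$, as long as $f>0$.

\subsection*{Case (3)}
The null hypersurface is given by $d\tau/dr=V^{-2}$. The spacelike surface $\Sigma$ is transverse to its generators. So the projection $\Sigma\to S^2$ is a covering, and $\Sigma$ is a graph $r=r(x)$.

By \eqref{killing}, the umbilical slices with parameter $\lambda$ are given by $d\tau/dr=\lambda r/(V^2f)$. After time translations they converge to the null hypersurface as $\lambda\to\infty$, smoothly on compact sets. The graphs $\Sigma_\lambda$ of the same function $r(x)$ in these slices therefore converge smoothly to $\Sigma$.

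On $\Sigma_\lambda$ we have $f\to\infty$, while $\nabla\varphi=\nabla r/(rf)\to0$ in $C^1$. By \eqref{graph}, $\Sigma_\lambda$ is mean convex for large $\lambda$. So \eqref{GP} holds for $\Sigma_\lambda$ by case (2), and it passes to the limit. For the time-reversed cone, let $\lambda\to-\infty$ instead.

\subsection*{Case (4)}
Put $B=\mathbb R\times\hat\Sigma$ and $q=\nu(V)/V$. The projection $\Sigma\to\hat\Sigma$ is a local diffeomorphism because $\Sigma$ is spacelike. So is $\hat\Sigma\to S^2$, because $q>0$ forces $\nu(r)>0$. The composition is a covering of $S^2$, hence a diffeomorphism. After discarding any other components, $\hat\Sigma$ is thus a convex radial graph, and $\Sigma$ is a graph over it. (For $m=0$, read the hypothesis as convexity of $\hat\Sigma$, and put the origin inside $\hat\Sigma$.)

The metric of $\Sigma$ is $\gamma=\hat g-V^2d\tau^2\le\hat g$, so $|\Sigma|\le|\hat\Sigma|$. The second fundamental form of $B$ is
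\[
\hat A-V\nu(V)\,d\tau^2=q\,\mathbf g|_B+(\hat A-q\hat g).
\]
Take its trace over $\Sigma$. Since $\hat A-q\hat g\ge0$ and $\gamma\le\hat g$,
\[
-\ip{\vec H}{\nu}=2q+\tr_\gamma(\hat A-q\hat g)\ge2q+\tr_{\hat g}(\hat A-q\hat g)=\hat H.
\]
Let $e_0$ be the future unit normal of $\Sigma$ in $B$. Contracting the volume form $V\,d\tau\wedge d\hat\mu$ of $B$ with $\partial_\tau$ and restricting to $\Sigma$ gives $-\ip{e_0}{\partial_\tau}\,d\mu=V\,d\hat\mu$. As $\ip{\nu}{\partial_\tau}=0$, we obtain
\[
-\int_\Sigma\ip{\vec J}{\partial_\tau}\,d\mu
=\int_\Sigma\ip{\vec H}{\nu}\ip{e_0}{\partial_\tau}\,d\mu
\ge\int_{\hat\Sigma}V\hat H\,d\hat\mu.
\]
By Theorem \ref{mink} with $k=0$, the last integral is at least $\sqrt{16\pi|\hat\Sigma|}-16\pi m$. Since $|\hat\Sigma|\ge|\Sigma|$, this proves \eqref{GP}. \qed

\end{document}
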